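\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\TT{\mathbb T}
\def\F{\mathcal F}
\def\uu{\mathfrak u}
\def\su{\mathfrak{su}}
\def\Tr{\operatorname{Tr}}
\def\diag{\operatorname{diag}}
\newcommand{\norm}[1]{\left\|#1\right\|}

\title{Products of conjugacy classes in the unitary group of a II$_1$ factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the analogue of Thompson's conjecture for the projective unitary group of every II$_1$ factor: this simple group is the square of one conjugacy class. More precisely, the product of two conjugacy classes of unitaries contains all non-scalar unitaries if and only if both classes consist of Haar unitaries. We also show that the classes of $v_1,\dots,v_k$ multiply to the whole unitary group once the $L^1$-distances of the $v_j$ from the scalar unitaries add up to at least $46$. This is optimal up to the constant and removes a logarithmic factor from a theorem of Dowerk and Thom. Both results come from a principle which lifts random solutions in matrix algebras to exact solutions in the factor.
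\end{abstract}

\maketitle

\section{Introduction}

A \emph{II$_1$ factor} is an infinite-dimensional von Neumann algebra $M$ which has trivial center and admits a tracial state. This state is unique, faithful and normal, and we denote it by $\tau$. The unitary elements of $M$ form a group $G=U(M)$ whose center is the circle $\TT$. The quotient $PU(M)=G/\TT$ is a simple group by a theorem of de la Harpe \cite{dlH}. It is therefore natural to compare it with finite simple groups. We address two problems suggested by this comparison. Both concern products of the conjugacy classes $x^G=\{gxg^*;\,g\in G\}$.

The first one is modelled on Thompson's conjecture, which asserts that each finite non-abelian simple group is the square of one of its conjugacy classes (see \cite{EG,LT}). This property implies that every element is a commutator. For $PU(n)$ it follows from an argument of Got\^o \cite{Goto}.

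For II$_1$ factors the known results go back to Broise \cite{Broise}, who wrote each unitary as a product of symmetries, i.e., of self-adjoint unitaries. Dowerk and Thom \cite{DT} showed that $32$ symmetries from one conjugacy class suffice. Hamhalter, Kalenda and Peralta \cite{HKP} obtained $16$ symmetries in any von Neumann algebra of type II$_1$, and Bhat, Nayak and Shankar \cite{BNS} obtained six. Recently Wang, Wang and Zhang \cite{WWZ} proved that every unitary in such an algebra is a product of four symmetries and a single commutator. These statements do not provide a class whose square is $PU(M)$. We prove in Theorem~\ref{T:two} that
$$a^Gb^G\supset G\setminus\TT\quad\Longleftrightarrow\quad a\mbox{ and }b\mbox{ are Haar unitaries}.$$
Thompson's property of $PU(M)$ is an immediate consequence.

The second problem asks how fast the powers of an arbitrary class fill the group. For finite simple groups the answer, up to a constant, is due to Liebeck and Shalev \cite{LS}. For a separable II$_1$ factor, Dowerk and Thom \cite{DT} proved that $O(|\log\ell(v)|/\ell(v))$ conjugates of $v$ and $v^*$ suffice in $PU(M)$ when $\ell(v)$ is small. Here $\ell(v)$ is the $L^1$-distance of $v$ from $\TT$. They pointed out that the lower bound is of order $1/\ell(v)$ and that their method does not reach it. We prove in Theorem~\ref{T:many} that
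$$\ell(v_1)+\dots+\ell(v_k)\ge46\quad\Longrightarrow\quad v_1^G\cdots v_k^G=G.$$
This closes the gap. Moreover, no inverses are needed and the classes may be distinct, as in the theorem of Rodgers and Saxl on special linear groups \cite{RS}.

The difficulty in both problems is that unitaries with the same spectral distribution need not be conjugate. For example, the commutant of a Haar unitary in $M$ may be abelian or non-abelian. So, approximation by matrices does not by itself give an exact factorization.

Our plan has a parallel in the study of chains of tripotents in \cite{HKP}. There a factorization problem is first solved for matrices, where a determinant is the obstruction, and the solution is then made to depend on a point of a probability space \cite[Section 5.3]{HKP}. In type II$_1$ the obstruction is removed by Broise's device of halving it repeatedly and moving it to smaller and smaller corners \cite[Proposition 4.5]{HKP}. In our setting the spectral pieces of the given unitaries are not scalars, and the determinant becomes an operator-valued power series. We deform this series to a quadratic one without changing any conjugacy class, and we solve the quadratic equation by halving.

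The paper has the following structure. The remainder of this section fixes the notation. Section~\ref{sec:halving} contains the halving argument and Section~\ref{sec:series} the deformation. In Section~\ref{sec:local} we combine them to perturb one matrix solution, and in Section~\ref{sec:global} we treat random matrix solutions. The two problems are settled in Sections~\ref{sec:two} and~\ref{sec:many}. The last section summarizes the outcome and lists some questions.

\subsection{Projections and distributions}

Throughout, $M$ is a II$_1$ factor and $G=U(M)$. No separability is assumed. We use the following standard facts (see \cite{KR}).
\begin{enumerate}[$(a)$]
\item Projections of equal trace are equivalent. Hence two countable partitions of unity with the same traces are conjugate by a single unitary.
\item If $q\neq0$ is a projection and $n\ge1$, then $qMq\cong M_n(N)$ for a II$_1$ factor $N$.
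\item A maximal abelian $*$-subalgebra of $M$ has no minimal projections. So, each of its projections has subprojections in it of every smaller trace.
\end{enumerate}

The \emph{distribution} of $x\in G$ is the probability measure $\mu_x(B)=\tau(1_B(x))$ on $\TT$. A unitary $a$ is \emph{Haar} if $\mu_a$ is the Haar measure, i.e., if $\tau(a^k)=0$ for all $k\ne0$. By $(c)$ every II$_1$ factor contains Haar unitaries.

The self-adjoint part of a $*$-algebra $N$ is denoted by $N_{sa}$, and $[x,y]$ always means $xy-yx$.

\subsection{The length function}\label{sec:length}

For $v\in G$ we set
$$\ell(v)=\inf_{\lambda\in\TT}\tau(|v-\lambda|)=\inf_{\lambda\in\TT}\int|z-\lambda|\,d\mu_v(z).$$
Then $0\le\ell\le2$, and $\ell$ vanishes exactly on $\TT$. It is invariant under conjugation and under multiplication by $\TT$, and $\ell(vw)\le\ell(v)+\ell(w)$. A Haar unitary has length $4/\pi$.

\section{Halving and sums of commutators}\label{sec:halving}

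Fack and de la Harpe \cite{FH} proved that an element of trace zero is a sum of boundedly many commutators, with control of the norms. We need a version with three self-adjoint pairs. Its proof is an additive form of the halving construction in \cite[Proposition 4.5]{HKP}. Cutting at a median prevents the norms from growing.

\begin{lemma}\label{L:halving}
Let $N$ be a II$_1$ factor and let $h\in N_{sa}$ satisfy $\tau(h)=0$. Then there are $s_1,\dots,s_6\in N_{sa}$ with $\norm{s_\alpha}\le3\norm h^{1/2}$ and
$$h=i[s_1,s_2]+i[s_3,s_4]+i[s_5,s_6].$$
\end{lemma}

\begin{proof}
Let $k\in N_{sa}$ and let $w$ be unitary. Write $w(k+\norm k)^{1/2}=(s+is')/\sqrt2$ with $s,s'\in N_{sa}$. Then
$$k-wkw^*=i[s,s'],\qquad\norm s,\norm{s'}\le2\norm k^{1/2}.$$
Let $\Delta\le2\norm h$ be the diameter of the spectrum of $h$. It suffices to express $h$ as a sum of three elements $k-wkw^*$ with $\norm k\le\Delta$.

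Given a nonzero projection $p$, call $x\in(pNp)_{sa}$ \emph{balanced on $p$} if $\tau(x)=0$ and the spectrum of $x$ in $pNp$ lies in an interval $[\alpha,\beta]$ of length $\Delta$. In this case $\norm x\le\Delta$. Working in a maximal abelian subalgebra containing $x$, we find $c\in[\alpha,\beta]$ and a decomposition $p=p'+p''$ into projections of equal trace which commute with $x$ and satisfy $xp'\le cp'$ and $xp''\ge cp''$. If $v',v''$ are partial isometries from $p',p''$ onto a projection $q$, then
\begin{equation}\label{eq:fold}
v'xv'^*+v''xv''^*
\end{equation}
has trace zero and its spectrum in $qNq$ lies in $[\alpha+c,c+\beta]$. So, it is balanced on $q$.

Set $x_0=h$, $p_0=1$ and $p_1=p_0'$. Choose a partition $p_2,p_3,\dots$ of $1-p_1$ with $\tau(p_j)=2^{-j}$. Define inductively $x_{j+1}$, balanced on $p_{j+1}$, by applying \eqref{eq:fold} to $x_j$. In the first step we take $v'=p_1$. Then
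$$x_0-x_1=k_0-w_0k_0w_0^*,\quad\mbox{where }k_0=x_0p_0''\mbox{ and }w_0=v''+v''^*.$$

For $j\ge1$ the projections $p_j',p_j'',p_{j+1}$ are mutually orthogonal. The partial isometries used in step $j$ represent the corner of $p_j+p_{j+1}$ by $3\times3$ matrices. In this representation
$$x_j-x_{j+1}=\diag(y,z,-y-z)=k_j-w_jk_jw_j^*,$$
where $k_j=\diag(y,y+z,0)$ and $w_j$ is the cyclic shift. Note that $\norm{k_j}\le\Delta$.

The corners with odd $j$ are mutually orthogonal. So, the odd terms add up to one element $k-wkw^*$ with $\norm k\le\Delta$. The same holds for the even $j\ge2$, if we complete the unitary by $p_1$. Since $x_j\to0$ strongly, we have $h=\sum_{j\ge0}(x_j-x_{j+1})$, and the proof is finished.
\end{proof}

\section{Non-commutative power series -- auxiliary results}\label{sec:series}

In this section we show that higher order terms made of commutators can be absorbed by a quadratic expression. We use Moser's homotopy method \cite{Moser}. The statement is in the spirit of the formal non-commutative Darboux theorem of Kontsevich \cite{Kon}.

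Fix $d>6$. Let $\F$ be the Banach $*$-algebra of series $\Theta=\sum_wc_ww$ with $\norm\Theta=\sum_w|c_w|<\infty$, where $w$ runs over the words in self-adjoint non-commuting letters $z_1,\dots,z_d$. Let $\F_0$ be the closed linear span of the commutators in $\F$. Set
$$Q=i[z_1,z_2]+i[z_3,z_4]+i[z_5,z_6]+z_7+\dots+z_d.$$

Let $N$ be a unital C$^*$-algebra. We equip $N_{sa}^d$ with the maximum norm. If $x\in N_{sa}^d$ and $\norm x\le1$, the evaluation $\Theta\mapsto\Theta(x)$ is a contractive $*$-homomorphism of $\F$ into $N$. For $\norm x<1$ we denote by $D\Theta(x)$ the derivative with respect to $x$. Finally, put
$$L_x\xi=\sum_{\alpha=1}^di[x_\alpha,\xi_\alpha],\qquad\xi\in N_{sa}^d.$$

\begin{lemma}\label{L:division}
To each self-adjoint $\Theta\in\F_0$ and each $x\in N_{sa}^d$ with $\norm x\le\frac12$ one can assign $b(\Theta,x)\in N_{sa}^d$ and a real-linear operator $K(\Theta,x)$ on $N_{sa}^d$ with the following properties.
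\begin{enumerate}[$(a)$]
\item $\Theta(x)=L_xb(\Theta,x)$ and $D\Theta(x)=L_xK(\Theta,x)$.
\item Both $b$ and $K$ are real-linear in $\Theta$, bounded by $c\norm\Theta$ and $c\norm\Theta$-Lipschitz in $x$, where $c$ does not depend on $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Summing the coefficients over all cyclic rotations of a given word defines a continuous functional on $\F$. It vanishes on commutators, hence on $\Theta$. The average of the rotations $w''w'$ of a word $w=w'w''$ depends only on the rotation class of $w$. Therefore
\begin{equation}\label{eq:cyclic}
\Theta=\sum_{w\ne\emptyset}\frac{c_w}{|w|}\sum_{w=w'w'',\ w''\neq\emptyset}[w',w''].
\end{equation}
For a word $v=z_{\alpha_1}\cdots z_{\alpha_k}$ and $A\in N$ we have the telescoping identity
\begin{equation}\label{eq:telescope}
[v(x),A]=\sum_{j=1}^k\left[x_{\alpha_j},\,x_{\alpha_{j+1}}\cdots x_{\alpha_k}Ax_{\alpha_1}\cdots x_{\alpha_{j-1}}\right].
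\end{equation}
Apply it to the terms $[w'(x),w''(x)]$ of \eqref{eq:cyclic} and to their derivatives
$$[w'(x),Dw''(x)\xi]-[w''(x),Dw'(x)\xi].$$
In this way both $\Theta(x)$ and $D\Theta(x)\xi$ take the form $\sum_\alpha i[x_\alpha,A_\alpha]$ with $A_\alpha\in N$.

A splitting of a word of length $k$ contributes at most $k^2$ products to the $A_\alpha$. Each of them has $k-1$ factors, all of which are entries of $x$, except for one entry of $\xi$ in the case of the derivative. Since $k^32^{-k}$ is bounded, the resulting series converge and satisfy the estimates in $(b)$.

Finally, $\Theta(x)$ and $D\Theta(x)\xi$ are self-adjoint and $(i[x_\alpha,A_\alpha])^*=i[x_\alpha,A_\alpha^*]$. So, we may replace each $A_\alpha$ by its real part.
\end{proof}

\begin{prop}\label{P:moser}
Let $t\mapsto\Psi_t$ be a $C^1$ map of an interval $[0,t_1]$, $t_1>0$, into the self-adjoint part of $\F_0$. Then there is $t_0\in(0,t_1]$ with the following property. For every unital C$^*$-algebra $N$ and every $x\in N_{sa}^d$ with $\norm x\le\frac14$ there is $y\in N_{sa}^d$ with $\norm y\le\frac12$ such that
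\begin{enumerate}[$(i)$]
\item $Q(y)+t_0\Psi_{t_0}(y)=Q(x)$;
\item $y_\alpha$ is unitarily conjugate to $x_\alpha$ for each $\alpha>6$.
\end{enumerate}
\end{prop}

\begin{proof}
For $\norm y\le\frac12$ define an operator $V_y$ on $N_{sa}^d$ by
$$V_y\xi=\bigl(-\xi_2,\ \xi_1,\ -\xi_4,\ \xi_3,\ -\xi_6,\ \xi_5,\ i[y_7,\xi_7],\ \dots,\ i[y_d,\xi_d]\bigr).$$
Then $\norm{V_y}\le1$, and a direct computation gives $DQ(y)V_y=L_y$. Set
$$\xi(t,y)=-\bigl(1+tK(\Psi_t,y)V_y\bigr)^{-1}b(\Psi_t+t\Psi_t',y).$$
By Lemma~\ref{L:division} there are $t_0>0$ and $c'$, independent of $N$, such that on $[0,t_0]\times\{\norm y\le\frac12\}$ this map is well defined, continuous, Lipschitz in $y$ and bounded by $c'$. We may assume that $c't_0<\frac14$. Then the equation
$$y'(t)=V_{y(t)}\,\xi(t,y(t)),\qquad y(0)=x,$$
has a solution on $[0,t_0]$ with $\norm{y(t)}<\frac12$. Along this solution
$$\frac d{dt}\bigl(Q(y)+t\Psi_t(y)\bigr)=L_y\bigl(\xi+tK(\Psi_t,y)V_y\xi+b(\Psi_t+t\Psi_t',y)\bigr)=0.$$
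Hence $y(t_0)$ satisfies $(i)$.

For $\alpha>6$ we have $y_\alpha'=i[y_\alpha,\xi_\alpha]$. The solution of $g'=-i\xi_\alpha g$, $g(0)=1$, is unitary, and $(g^*y_\alpha g)'=0$. This proves $(ii)$.
\end{proof}

\section{Matrix solutions and their perturbations}\label{sec:local}

For $X\in U(n)$ let $\kappa(X)$ be the real dimension of its conjugacy class. It equals $n^2$ minus the sum of the squared multiplicities of the eigenvalues. We call $(X_1,\dots,X_m)\in U(n)^m$ a \emph{flexible solution} if
\begin{enumerate}[$(a)$]
\item $X_1X_2\cdots X_m=1$;
\item only scalar matrices commute with all the $X_j$;
\item $\kappa(X_1)+\dots+\kappa(X_m)\ge2n^2+4$.
\end{enumerate}
An array $(\lambda_{jl})\in\TT^{m\times n}$ is \emph{flexible} if there is a flexible solution such that, for each $j$, the $j$-th row lists the eigenvalues of $X_j$ with multiplicities. By taking determinants in $(a)$ we see that the entries of a flexible array have product $1$.

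\subsection{An alternating form}

Fix a flexible solution. Set $P_0=1$, $P_j=X_1\cdots X_j$ and
$$W_j=P_jP_{j-1}^*=P_{j-1}X_jP_{j-1}^*.$$
The $W_j$ generate the same group as the $X_j$. Let $\uu(n)$ be the real space of skew-adjoint matrices and $\su(n)$ its subspace of trace zero. For $A,B\in\uu(n)^m$ define
$$\partial_jA=A_j-W_jA_jW_j^*,\qquad\partial A=\sum_{j=1}^m\partial_jA,$$
$$\omega(A,B)=\sum_{j=1}^m\Tr\Bigl(\Bigl(A_j+\sum_{k<j}\partial_kA\Bigr)\partial_jB\Bigr).$$
The real bilinear form $\omega$ is a version of the symplectic form on spaces of representations of surface groups \cite{Gol,GHJW}. We check directly what we need.

\begin{lemma}\label{L:form}
\begin{enumerate}[$(i)$]
\item The range of $\partial$ is $\su(n)$.
\item The restriction of $\omega$ to $\ker\partial$ is alternating and has rank at least $6$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(i)$ Equip $\uu(n)$ with the inner product $-\Tr(AB)$. The range $E_j$ of $\partial_j$ is the orthogonal complement of the commutant of $W_j$ in $\uu(n)$. Thus $\dim E_j=\kappa(X_j)$, and $E_1+\dots+E_m=\su(n)$ by condition $(b)$.

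$(ii)$ We have $\Tr((\partial_jA)^2)=2\Tr(A_j\partial_jA)$. Hence $\omega(A,A)=\frac12\Tr((\partial A)^2)$, which vanishes on $\ker\partial$. Further, $\omega(A,B)$ depends only on the tuples $(\partial_jA)_j$ and $(\partial_jB)_j$, because a matrix commuting with $W_j$ is orthogonal to $E_j$. So, $\omega$ descends from $\ker\partial$ to the space
$$E=\Bigl\{(C_j)\in E_1\times\dots\times E_m;\,\sum_jC_j=0\Bigr\},\qquad\dim E=\sum_j\kappa(X_j)-(n^2-1).$$

Assume that $C=(\partial_jA)_j$ lies in the radical of this form. Put $T_j=A_j+\sum_{k<j}C_k$. The functional $(C_j')\mapsto\sum_j\Tr(T_jC_j')$ on $E_1\times\dots\times E_m$ vanishes on $E$. Hence it equals $\Tr(T\sum_jC_j')$ for some $T\in\su(n)$. Then $T_j-T$ commutes with $W_j$, which means that
$$C_j=\Bigl(T-\sum_{k<j}C_k\Bigr)-W_j\Bigl(T-\sum_{k<j}C_k\Bigr)W_j^*.$$
These equations determine $C$ recursively as a linear function of $T$. So, the radical has dimension at most $n^2-1$. By condition $(c)$ the rank is at least $\sum_j\kappa(X_j)-2(n^2-1)\ge6$.
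\end{proof}

\subsection{Operator-valued eigenvalues}

The next proposition allows us to replace the eigenvalues of a flexible solution by nearby unitaries of a II$_1$ factor. The only condition is a scalar one, which plays the role of the determinant. The reduction to a quadratic equation is analogous to the local description of representation varieties by Goldman and Millson \cite{GM}.

\begin{prop}\label{P:local}
For each flexible array $\lambda\in\TT^{m\times n}$ there is $\varepsilon(\lambda)>0$ with the following property. Let $N$ be a II$_1$ factor and let $h_{jl}\in N_{sa}$ satisfy
$$\norm{h_{jl}}\le\varepsilon(\lambda)\quad\mbox{and}\quad\sum_{j,l}\tau(h_{jl})=0.$$
Then the unitaries $\diag(\lambda_{j1}e^{ih_{j1}},\dots,\lambda_{jn}e^{ih_{jn}})$, $j=1,\dots,m$, have unitary conjugates in $M_n(N)$ whose product is $1$.
\end{prop}

\begin{proof}
Fix a flexible solution with $X_j=\sum_l\lambda_{jl}e_{jl}$, where $e_{j1},\dots,e_{jn}$ are mutually orthogonal rank-one projections. By Lemma~\ref{L:form} there is a linear map $R:\su(n)\to\uu(n)^m$ with $\partial R=\mathrm{id}$. By the same lemma there are $Z^1,\dots,Z^6\in\ker\partial$ such that
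$$\omega(Z^1,Z^2)=\omega(Z^3,Z^4)=\omega(Z^5,Z^6)=-1$$
and $\omega(Z^\alpha,Z^\beta)=0$ for all the other pairs $\alpha<\beta$.

\smallskip
\noindent{\tt Reduction to one equation:}
\smallskip

Take $d=6+mn$ in Section~\ref{sec:series} and denote the letters $z_7,\dots,z_d$ by $z_{jl}$. We work in the Banach $*$-algebra $M_n(\F)$, whose skew-adjoint part is $\uu(n)\otimes_{\mathbb R}\F_{sa}$. Set $H_j=\sum_le_{jl}\otimes z_{jl}$. For small $t\in\mathbb R$ and small $\eta\in\su(n)\otimes_{\mathbb R}\F_{sa}$ define
$$A=t\sum_{\alpha=1}^6Z^\alpha\otimes z_\alpha+(R\otimes\mathrm{id})\eta,$$
\begin{equation}\label{eq:Lambda}
\Lambda(t,\eta)=\log\prod_{j=1}^me^{A_j}\,e^{it^2P_jH_jP_j^*}\,e^{-W_jA_jW_j^*}.
\end{equation}
The factors are ordered from left to right and the logarithm is given by its power series at $1$. The map $\Lambda$ is real-analytic and has skew-adjoint values. Since $\partial Z^\alpha=0$ and $\partial R=\mathrm{id}$, we have $\Lambda(t,\eta)=\eta+O(t^2+\norm\eta^2)$.

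The implicit function theorem yields a real-analytic curve $\eta(t)=O(t^2)$ along which the component of $\Lambda$ in $\su(n)\otimes_{\mathbb R}\F_{sa}$ vanishes. Thus
\begin{equation}\label{eq:Phi}
\Lambda(t,\eta(t))=\tfrac in\,1\otimes\Phi_t,\quad\mbox{where }i\Phi_t=\Tr\Lambda(t,\eta(t))\mbox{ and }\Phi_t\in\F_{sa}.
\end{equation}
Here $\Tr:M_n(\F)\to\F$ is the sum of the diagonal entries.

\smallskip
\noindent{\tt The form of the equation:}
\smallskip

Expand \eqref{eq:Lambda} at $\eta=\eta(t)$ by the Baker--Campbell--Hausdorff formula. The term of degree one is the sum of the exponents, and $\Tr$ maps it to $it^2\sum_{j,l}z_{jl}$. All the other terms are sums of commutators, and $\Tr$ maps commutators into $\F_0$. Therefore
\begin{equation}\label{eq:F0}
\Phi_t-t^2\sum_{j,l}z_{jl}\in\F_0.
\end{equation}
Modulo $O(t^3)$, these other terms add up to
$$\frac12\sum_{k<j}[\partial_kA,\partial_jA]-\frac12\sum_j[A_j,W_jA_jW_j^*],$$
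and in this expression $A$ may be replaced by $t\sum_\alpha Z^\alpha\otimes z_\alpha$. We use $W_jA_jW_j^*=A_j-\partial_jA$ and $\Tr[B\otimes z,B'\otimes z']=\Tr(BB')[z,z']$. It follows that $\Tr$ maps the expression to
$$\frac{t^2}2\sum_{\alpha,\beta}\Bigl(\omega(Z^\alpha,Z^\beta)-\sum_j\Tr(Z_j^\alpha Z_j^\beta)\Bigr)[z_\alpha,z_\beta]=-t^2\bigl([z_1,z_2]+[z_3,z_4]+[z_5,z_6]\bigr).$$
Indeed, the sum of the traces is symmetric in $\alpha,\beta$, so it contributes nothing. We conclude that
$$\Phi_t=t^2(Q+t\Psi_t),$$
where $t\mapsto\Psi_t\in\F_{sa}$ is real-analytic near $0$. By \eqref{eq:F0} and by continuity at $t=0$, its values lie in $\F_0$.

\smallskip
\noindent{\tt Solving the equation:}
\smallskip

Let $t_0$ be provided by Proposition~\ref{P:moser} and set $\varepsilon(\lambda)=t_0^2/(144mn)$. Given $N$ and $h_{jl}$, put $x_{jl}=t_0^{-2}h_{jl}$. The element $-\sum x_{jl}$ has trace zero and norm at most $\frac1{144}$. By Lemma~\ref{L:halving} there are $x_1,\dots,x_6\in N_{sa}$ of norm at most $\frac14$ such that $Q(x)=0$. Proposition~\ref{P:moser} now gives a tuple $y$ such that $\Phi_{t_0}(y)=0$ and each $t_0^2y_{jl}$ is conjugate to $h_{jl}$.

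Evaluate \eqref{eq:Lambda} and \eqref{eq:Phi} at $t_0$ and $y$. We see that the product in \eqref{eq:Lambda} becomes the unit of $M_n(N)$. Set $B_j=P_{j-1}^*A_j(y)P_{j-1}$, which is skew-adjoint. The $j$-th factor of the product equals
$$P_{j-1}\Bigl(e^{B_j}X_je^{it_0^2H_j(y)}e^{-B_j}\Bigr)P_j^*.$$
Since $P_0=P_m=1$, the unitaries in the brackets have product $1$. Finally,
$$X_je^{it_0^2H_j(y)}=\sum_le_{jl}\otimes\lambda_{jl}e^{it_0^2y_{jl}}$$
is conjugate to $\diag(\lambda_{j1}e^{ih_{j1}},\dots,\lambda_{jn}e^{ih_{jn}})$. This completes the proof.
\end{proof}

\section{From random matrix solutions to the factor}\label{sec:global}

A decomposition of the measure $\mu_x$ need not come from a decomposition of $x$. However, Proposition~\ref{P:local} involves only the location of each piece and two of its traces, and these data can be realized. The next lemma is a variant of Lyapunov's convexity theorem, proved by the extreme point method of Lindenstrauss \cite{Lin}.

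\begin{lemma}\label{L:split}
Let $x\in G$ and let $\mu_x=\sum_k\sigma_k$ be a countable sum of positive measures. Assume that $\sigma_k$ is concentrated on a Borel set $I_k$, and let $\theta_k$ be a bounded real Borel function on $\TT$. Then there is a partition of unity $(p_k)$ into projections commuting with $x$ such that
$$p_k\le1_{I_k}(x),\qquad\tau(p_k)=\sigma_k(\TT),\qquad\tau(p_k\theta_k(x))=\int\theta_k\,d\sigma_k.$$
\end{lemma}

\begin{proof}
Let $A$ be a maximal abelian $*$-subalgebra containing $x$. Consider the set of all sequences $(f_k)$ of positive elements of $A$ which satisfy $\sum_kf_k\le1$ and the three displayed conditions. It contains the sequence $\frac{d\sigma_k}{d\mu_x}(x)$. It is convex and compact in the product of the weak$^*$ topologies, so it has an extreme point $(f_k)$. Since $\sum_k\tau(f_k)=1$, we have $\sum_kf_k=1$.

Assume that $f_kf_{k'}\neq0$ for some $k\ne k'$. Then there are $\delta>0$ and a nonzero projection $q\in A$ with $f_k\ge\delta q$ and $f_{k'}\ge\delta q$. As $qA$ is infinite-dimensional, it contains a self-adjoint $g\ne0$ with $\norm g\le\delta$ and
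$$\tau(g)=\tau(g\theta_k(x))=\tau(g\theta_{k'}(x))=0.$$
Replacing $(f_k,f_{k'})$ by $(f_k\pm g,f_{k'}\mp g)$ we stay in our set, which contradicts extremality. So, the $f_k$ are mutually orthogonal. Having sum $1$, they are projections.
\end{proof}

We can now prove the lifting principle. Its hypothesis involves only the distributions of the given unitaries, while its conclusion concerns their actual conjugacy classes.

\begin{thm}\label{T:lift}
Let $x_1,\dots,x_m\in G$. Assume that for some $n$ there is a random array $(\lambda_{jl})$ with values in $\TT^{m\times n}$ such that
\begin{enumerate}[$(a)$]
\item the array is almost surely flexible;
\item for each $j$ the arithmetic mean of the laws of $\lambda_{j1},\dots,\lambda_{jn}$ equals $\mu_{x_j}$.
\end{enumerate}
Then $1\in x_1^Gx_2^G\cdots x_m^G$.
\end{thm}

\begin{proof}
Let $\nu$ be the law of the array. We may assume that the numbers from Proposition~\ref{P:local} satisfy $mn\,\varepsilon(\lambda)<\pi$. To each flexible $\lambda$ assign the open box
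$$\{(\lambda_{jl}e^{it_{jl}})_{j,l};\,|t_{jl}|<\varepsilon(\lambda)\mbox{ for all }j,l\}.$$
Countably many of these boxes cover all flexible arrays. Hence there are flexible arrays $\lambda^k$ and disjoint Borel sets $\Omega_k$, with $\Omega_k$ contained in the box of $\lambda^k$, such that $c_k=\nu(\Omega_k)>0$ and $\sum_kc_k=1$.

Let $I_{jlk}$ be the arc $\{\lambda^k_{jl}e^{it};\,|t|<\varepsilon(\lambda^k)\}$. Define $\theta_{jlk}(\lambda^k_{jl}e^{it})=t$ on this arc and $\theta_{jlk}=0$ elsewhere. The entries of a flexible array have product $1$. So, by the bound on $\varepsilon(\lambda^k)$,
\begin{equation}\label{eq:det}
\sum_{j,l}\theta_{jlk}(\lambda_{jl})=0\quad\mbox{for $\nu$-almost all }\lambda\in\Omega_k.
\end{equation}
Let $\sigma_{jlk}$ be the image of $\frac1n\nu|_{\Omega_k}$ under the coordinate $\lambda_{jl}$. By $(b)$ we have $\mu_{x_j}=\sum_{l,k}\sigma_{jlk}$. For each $j$, Lemma~\ref{L:split} provides the corresponding partition of unity $(p_{jlk})_{l,k}$, with $\tau(p_{jlk})=c_k/n$.

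Choose a partition of unity $(q_k)$ with $\tau(q_k)=c_k$ and write $q_kMq_k=M_n(N_k)$. After replacing each $x_j$ by a conjugate, we may assume that $p_{jlk}$ is the $l$-th diagonal matrix unit of $M_n(N_k)$. Then
$$x_jq_k=\diag\bigl(\lambda^k_{j1}e^{ih_{j1k}},\dots,\lambda^k_{jn}e^{ih_{jnk}}\bigr),$$
where $h_{jlk}\in N_k$ corresponds to $p_{jlk}\theta_{jlk}(x_j)$. Its norm is at most $\varepsilon(\lambda^k)$, and its normalized trace in $N_k$ equals
$$\frac1{c_k}\int_{\Omega_k}\theta_{jlk}(\lambda_{jl})\,d\nu(\lambda).$$
For fixed $k$ these traces have sum zero by \eqref{eq:det}. So, Proposition~\ref{P:local} gives unitaries $g_{jk}\in q_kMq_k$ with $\prod_jg_{jk}x_jg_{jk}^*=q_k$. The unitaries $g_j=\sum_kg_{jk}$ then satisfy $\prod_jg_jx_jg_j^*=1$.
\end{proof}

\section{Products of two conjugacy classes}\label{sec:two}

The matrix solutions used in this section are built from a cyclic shift, as in Got\^o's argument \cite{Goto}.

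\begin{thm}\label{T:two}
Let $M$ be a II$_1$ factor, $G=U(M)$ and $a,b\in G$. The following assertions are equivalent.
\begin{enumerate}[$(i)$]
\item Both $a$ and $b$ are Haar unitaries.
\item Every non-scalar unitary of $M$ belongs to $a^Gb^G$.
\end{enumerate}
\end{thm}

\begin{proof}
$(i)\Rightarrow(ii)$ Let $u\in G\setminus\TT$ and $\mu=\mu_{u^*}$. Since $\mu$ is not a point mass, there is a Borel set $B$ with $0<\mu(B)\le\frac12$. Fix $n\ge6$ with $n\mu(B)\ge2$. Take independent random variables $r,\alpha,\beta,\zeta$ as follows:
\begin{itemize}
\item $r$ has values in $\{\lfloor n\mu(B)\rfloor,\lceil n\mu(B)\rceil\}$ and mean $n\mu(B)$;
\item $\alpha$ and $\beta$ have the law $\mu$ conditioned on $B$ and on $\TT\setminus B$, respectively;
\item $\zeta$ is uniformly distributed on $\TT$.
\end{itemize}
Note that $2\le r\le n-2$. Let $p\in M_n$ be the projection onto the first $r$ coordinates, let $D=\alpha p+\beta(1-p)$, and let $S$ be the cyclic shift of the canonical basis. Set
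$$X_1=\zeta S,\qquad X_2=\overline\zeta S^*D^*,\qquad X_3=D.$$

Then $X_1X_2X_3=1$. As $\alpha\ne\beta$, the $*$-algebra generated by these matrices contains $p$, and hence also the rank-one diagonal projection $p(1-SpS^*)$. Since it contains $S$, it is all of $M_n$.

Let $\delta$ be an $n$-th root of $\det D^*$, chosen as a Borel function of $D$. The eigenvalues of $X_1$ are $\zeta e^{2\pi il/n}$ and those of $X_2$ are $\overline\zeta\delta e^{2\pi il/n}$, $l=1,\dots,n$. They are simple, so
$$\sum_j\kappa(X_j)=2(n^2-n)+2r(n-r)\ge2n^2+2n-8\ge2n^2+4.$$
Thus the solution is flexible.

Each of the listed eigenvalues of $X_1$ and $X_2$ is uniformly distributed on $\TT$. The mean of the laws of the diagonal entries of $D$ is $\mu$. Theorem~\ref{T:lift} gives $1\in a^Gb^G(u^*)^G$, i.e., $u\in a^Gb^G$.

$(ii)\Rightarrow(i)$ Each $\lambda\in\TT$ is a norm limit of non-scalar unitaries. So, there are $a_s\in a^G$ and $b_s\in b^G$ with $\norm{a_s-\lambda b_s^*}\to0$. Hence $\tau(a^k)=\lambda^k\tau(b^{-k})$ for all integers $k$. Since $\lambda$ is arbitrary, both traces vanish for $k\neq0$.
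\end{proof}

\begin{cor}\label{C:Thompson}
For every II$_1$ factor $M$ there is a conjugacy class $C$ in $PU(M)$ such that $C^2=PU(M)$. One may take the class of any Haar unitary which is conjugate to its adjoint.
\end{cor}

\begin{proof}
Such unitaries exist: write $M=M_2(N)$ and take $a=\diag(w,w^*)$ with $w\in N$ Haar. The square of the class of $a$ contains $aa^*=1$. It contains all the other elements of $PU(M)$ by Theorem~\ref{T:two}.
\end{proof}

\begin{remark}\label{R:scalars}
$(a)$ Scalars have to be excluded in Theorem~\ref{T:two}. If $\lambda\in a^Gb^G\cap\TT$, there is $g\in G$ with $gag^*=\lambda b^*$. Then $g$ is an eigenvector, with eigenvalue $\lambda$, of the unitary operator $\xi\mapsto b\xi a$ on $L^2(M)$. If $M$ has separable predual, this can happen only for countably many $\lambda$. So, in this case $G$ itself is not a product of two conjugacy classes.

$(b)$ The unitary $\diag(w,w^*)$ is the product of the symmetries $\left(\begin{smallmatrix}0&w\\w^*&0\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. Hence, for non-scalar unitaries in factors, Theorem~\ref{T:two} contains the two results of \cite{WWZ} quoted in the introduction. Moreover, the first entry of the commutator may be taken from any prescribed class of Haar unitaries.
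\end{remark}

\section{Products of many conjugacy classes}\label{sec:many}

Here $2\times2$ matrices are enough. Let $\Gamma(\theta)$ denote the conjugacy class in $SU(2)$ with eigenvalues $e^{\pm i\theta}$. We start with two elementary lemmata.

\begin{lemma}\label{L:SU2}
If $\theta_1,\dots,\theta_k\in[0,\frac\pi2]$ and $\sum_j\theta_j\ge3\pi$, then $\Gamma(\theta_1)\cdots\Gamma(\theta_k)=SU(2)$.
\end{lemma}

\begin{proof}
The set $\Gamma(\psi)\Gamma(\psi')$ is connected and invariant under conjugation, and it contains $\Gamma(\psi\pm\psi')$. So, it contains every element whose trace lies between $2\cos(\psi+\psi')$ and $2\cos(\psi-\psi')$. In particular, it contains $\Gamma(\frac\pi2)$ whenever $\psi,\psi'\in[\frac\pi4,\frac{3\pi}4]$, and $\Gamma(\frac\pi2)^2=SU(2)$.

Going from the left, we can cut off four consecutive blocks of indices, each with total angle in $[\frac\pi4,\frac{3\pi}4]$. The product over a block contains the class of its total angle. So, the product over the four blocks is $SU(2)$, and the remaining factors do not change this.
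\end{proof}

\begin{lemma}\label{L:coupling}
Let $Y_1,\dots,Y_k$ be random elements of $\TT^2$ and let $\theta:\TT^2\to[0,\frac\pi2]$ be a Borel function. Then the $Y_j$ can be realized on one probability space, with their laws unchanged, in such a way that almost surely
$$\sum_j\theta(Y_j)\ge\sum_j\mathbb E\,\theta(Y_j)-\frac\pi2.$$
\end{lemma}

\begin{proof}
It suffices to arrange that the sum has values in an interval of length $\frac\pi2$. Assume that this has been done for $S=\sum_{j<k}\theta(Y_j)$. Let $f$ be a non-decreasing function on $(0,1)$ with the law of $S$, and let $g$ be a non-increasing one with the law of $\theta(Y_k)$. An increment of $f+g$ is the difference of two numbers from $[0,\frac\pi2]$. So, $f+g$ has values in an interval of length $\frac\pi2$.

Give the pair $(S,\theta(Y_k))$ the joint law of $(f,g)$. Then draw $(Y_1,\dots,Y_{k-1})$ and $Y_k$ from their conditional laws given $S$ and $\theta(Y_k)$, respectively. This completes the induction step.
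\end{proof}

\begin{thm}\label{T:many}
Let $M$ be a II$_1$ factor, $G=U(M)$ and $v_1,\dots,v_k\in G$.
\begin{enumerate}[$(a)$]
\item If $\sum_j\ell(v_j)\ge22$, then $v_1^G\cdots v_k^G$ contains every Haar unitary.
\item If $\sum_j\ell(v_j)\ge46$, then $v_1^G\cdots v_k^G=G$.
\item If $\sum_j\ell(v_j)<4/\pi$, then $v_1^G\cdots v_k^G$ contains no Haar unitary.
\end{enumerate}
\end{thm}

\begin{proof}
$(a)$ Let $Y_j=(\alpha_j,\beta_j)$ have the law $\mu_{v_j}\times\mu_{v_j}$. Write
$$\{\alpha_j,\beta_j\}=\{\delta_je^{i\theta_j},\delta_je^{-i\theta_j}\},$$
where $\delta_j\in\TT$ and $\theta_j\in[0,\frac\pi2]$ are Borel functions of $Y_j$. Then $2\theta_j\ge|\alpha_j-\beta_j|$. By integrating first over $\alpha_j$ we get $2\,\mathbb E\,\theta_j\ge\ell(v_j)$. By Lemma~\ref{L:coupling} we may assume that almost surely
$$\sum_j\theta_j\ge11-\frac\pi2>3\pi.$$

Let $\varphi$ be uniformly distributed on $[0,\pi]$ and independent of $(Y_1,\dots,Y_k)$. Set $\delta=\delta_1\cdots\delta_k$. Consider the random array with the $k+1$ rows
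$$(\alpha_1,\beta_1),\ \dots,\ (\alpha_k,\beta_k),\ (\overline\delta e^{i\varphi},\overline\delta e^{-i\varphi}).$$
The mean of the two laws in the $j$-th row is $\mu_{v_j}$ for $j\le k$. In the last row it is the Haar measure.

We claim that the array is almost surely flexible. By Lemma~\ref{L:SU2} there are $g_j\in\Gamma(\theta_j)$ with $g_1\cdots g_k\in\Gamma(\varphi)$. The matrices $X_j=\delta_jg_j$ and $X_{k+1}=(X_1\cdots X_k)^*$ have product $1$ and the required eigenvalues. At least six of the $\theta_j$ are nonzero, so $\sum_j\kappa(X_j)\ge12=2\cdot2^2+4$. If a non-scalar matrix commutes with all the $X_j$, they are simultaneously diagonalizable. Then $\cos\varphi=\cos(\pm\theta_1\pm\dots\pm\theta_k)$ for some choice of signs, and this event has probability zero. The claim follows.

If $a$ is a Haar unitary, Theorem~\ref{T:lift} now gives $1\in v_1^G\cdots v_k^G(a^*)^G$, i.e., $a\in v_1^G\cdots v_k^G$.

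$(b)$ Since $\ell\le2$, the sequence splits into two consecutive parts, each of total length at least $22$. By $(a)$ it remains to express each $u\in G$ as a product of two Haar unitaries. For non-scalar $u$ this is Theorem~\ref{T:two}. For $u\in\TT$ write $u=(ua)a^*$ with $a$ Haar.

$(c)$ This follows from the properties of $\ell$ listed in Section~\ref{sec:length}.
\end{proof}

\section{Final overview and open problems}

The \emph{covering number} of an element of a group is the least $k$ such that the $k$-th power of its conjugacy class is the whole group. In these terms our results read as follows.

\begin{thm}
Let $M$ be a II$_1$ factor.
\begin{enumerate}[$(1)$]
\item The smallest covering number of an element of $PU(M)$ is $2$.
\item If $M$ has separable predual, the smallest covering number of an element of $U(M)$ is $3$.
\item The covering number of a non-scalar unitary $v$, both in $U(M)$ and in $PU(M)$, lies between $4/(\pi\ell(v))$ and $\lceil46/\ell(v)\rceil$.
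\end{enumerate}
\end{thm}

\begin{proof}
Assertion $(1)$ is Corollary~\ref{C:Thompson}. The lower bound in $(2)$ is Remark~\ref{R:scalars}$(a)$. For the upper bound let $a$ be Haar and $u\in G$. The class $a^G$ contains two elements which are not proportional, so there is $a'\in a^G$ such that $ua'^*$ is not a scalar. Then $u\in(a^G)^3$ by Theorem~\ref{T:two}. Assertion $(3)$ follows from Theorem~\ref{T:many}, since scalar multiples of Haar unitaries are Haar.
\end{proof}

Theorem~\ref{T:lift} gives only a sufficient condition for $1\in x_1^G\cdots x_m^G$, and we have not described products of classes in general. For matrices such a description is known \cite{AW}. The bound $2n^2+4$ in the definition of flexibility reflects the three commutators in Lemma~\ref{L:halving}, and the constant $46$ has not been optimized. We leave the following problems open.

\begin{question}\
\begin{enumerate}[$(1)$]
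\item Does $a^Gb^G$ contain every non-scalar unitary from the interior of its norm closure? By Theorem~\ref{T:two} this is so when $a$ and $b$ are Haar.
\item Which conjugacy classes $C$ of $PU(M)$ satisfy $C^2=PU(M)$?
\item What is the best constant in Theorem~\ref{T:many}$(b)$?
\end{enumerate}
\end{question}

\end{document}
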